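\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\Admit}{\textsc{Admit}}
\newcommand{\Shift}{\textsc{Shift}}
\newcommand{\Extend}{\textsc{Extend}}

\title{Too Many Moves Spoil the Tree:\\ Online Multicast Games Without Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online multicast game with egalitarian cost sharing. In this game, $n$ selfish players join an initially empty undirected network, each connects to a common root, and every edge is paid for in equal parts by its users. Charikar et al.\ (SPAA 2008) proved that if players change their paths only after everybody has arrived, the outcome is within a factor $O(\log^3 n)$ of the optimum. They left open the case in which arrivals and path changes are interleaved. There, the known bounds were $\Omega(\log n)$ and the trivial $n$.

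We settle this case. The worst ratio is $\Theta(n/\log n)$ for reachable Nash equilibria and $\Theta(n)$ for arbitrary reachable states. In contrast to an earlier polynomial lower bound, our construction lets no player leave the game. It is also independent of tie-breaking.
\end{abstract}

\section{Introduction}

This paper determines how expensive a network can become when selfish users build it from scratch. Picture subscribers who sign up, one after another, for a stream sent from a single source. Each picks a route, and the bill for a link is split evenly among those who use it. A newcomer takes the route that is cheapest for her. From time to time an earlier subscriber notices a better route and switches to it. Such a system has very bad equilibria: a crowd can be stuck on a long route because nobody wants to pay for a short one alone. It is much less clear how the crowd could get there, as its first member would have taken the short route. One may therefore hope that a system that starts empty, and that nobody leaves, stays efficient. We show that it need not.

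\subsection{Problem definition}

We are given a connected undirected graph with a root $r$ and edge lengths $\ell_e>0$, which induce a distance $\dist$. Every player has a \emph{terminal} vertex other than $r$. A \emph{state} assigns to each present player a simple path from her terminal to $r$. The \emph{load} $n_e$ is the number of these paths containing edge $e$, and the \emph{cost} of the state is the total length of the edges with positive load.

For player $i$, the \emph{price} of a path $Q$ is $\sum_{e\in Q}\ell_e/(1+n_e^{-i})$, where $n_e^{-i}$ counts the users of $e$ other than $i$. A \emph{best response} of $i$ is a path of least price from her terminal to $r$. A state in which everybody uses a best response is an \emph{equilibrium}.

A \emph{run} starts with no players and consists of steps of two kinds, in any order. In an \emph{arrival}, a new player appears and takes a best response. In a \emph{move}, a present player switches to a best response that is strictly cheaper than her current path. For a run with $n$ players, we compare costs to $\OPT$, the length of a shortest tree containing $r$ and all $n$ terminals.

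We let players share terminals. This is only a convenience, since each of them could be given a pendant edge of negligible length.

\subsection{Previous work}

Network design games with equal sharing were introduced by Anshelevich et al.~\cite{anshelevich}, who observed that an equilibrium may cost $n\cdot\OPT$. Chekuri et al.~\cite{chekuri} proposed to look only at equilibria reachable from the empty state. They considered \emph{two-phase} runs, where all arrivals precede all moves, and placed the worst ratio between $\Omega(\log n/\log\log n)$ and $O(\sqrt n\log^2 n)$. Charikar et al.~\cite{charikar} improved these bounds to $\Omega(\log n)$ and $O(\log^3 n)$.

Charikar et al.\ also raised the case of interleaved arrivals and moves, and obtained a bound of $O(\sqrt n\,\mathrm{polylog}\,n)$ under a random-order assumption. Chawla et al.~\cite{chawla} proved a polynomial lower bound when players may also \emph{depart}; it holds even against a tree spanning all vertices. They complemented it with a logarithmic upper bound for broadcast games in which a designer restores an equilibrium after each batch of arrivals or departures. For runs as defined above, we know of no earlier bounds better than $\Omega(\log n)$ and $n$.

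\subsection{Our contribution}

We construct runs that pass through a state of cost $\Omega(n)\cdot\OPT$ and end in an equilibrium of cost $\Omega(n/\log n)\cdot\OPT$ (Theorem~\ref{thm:lower}). Both bounds are optimal up to constants (Theorem~\ref{thm:upper}). Thus, starting from the empty state improves the worst equilibrium by just a logarithmic factor, and the random-order assumption of~\cite{charikar} cannot be dropped.

Our charging bound resembles an idea that Bienkowski, Kraska and Schmidt~\cite{bks} used for online matching with delays, and that has a precursor in the work of Reingold and Tarjan~\cite{rt}. They charge a new connection to the connections that already exist, including the algorithm's own, rather than directly to the optimum. Such charges compound to a polynomial, and they compound fastest when the existing structure is balanced. In the multicast game, a newcomer can likewise be charged to the paths of her predecessors (Observation~\ref{obs:charge}). We use this observation to design a lower bound. We keep rearranging the network into the balanced shape in which the charge is tight up to a constant, so that the compounding really takes place. No lemma of~\cite{bks} is needed for this.

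The main difficulty is that the rearrangement has to be done by selfish moves. We first do it with a constant number of \emph{guests}, who may enter anywhere and leave again, but who live on a bounded budget. We then prove that any such guests can be simulated by a constant number of ordinary players.

\subsection{Related work}

If newcomers use existing edges for free and nobody moves, one obtains the greedy algorithm for online Steiner tree, whose ratio is $\Theta(\log n)$~\cite{iw}. For arbitrary terminal pairs, the ratio of greedy was recently shown to be $\Theta(\log n\log\log n)$~\cite{gholami}.

Another line of work studies the \emph{best} equilibrium. For multicast games, its ratio was bounded by $O(\log n)$~\cite{anshelevich}, then by $O(\log n/\log\log n)$~\cite{li}, and recently by $O(\log\log n)$~\cite{rerouting}. Our upper bound compares players who are adjacent on a tour of the optimal tree, an argument that comes from this literature~\cite{fiat,li}.

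Finally, Balcan, Blum and Mansour~\cite{bbm} showed that Byzantine players can lead cost-sharing dynamics to expensive states. Luring players onto a path by temporary company appears both there and in~\cite{chawla}. In our runs, the players who provide this company are themselves selfish and never leave.

\section{Construction}

Let $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$. Rosenthal's potential~\cite{rosenthal} of a state is
\[
  \Phi=\sum_e \ell_e\cdot H_{n_e}\enspace.
\]
It is at least the cost of the state. Adding a player increases $\Phi$ by the price of her path, and removing her decreases it by that price. Hence moves decrease $\Phi$, and every maximal sequence of moves ends in an equilibrium. An expensive state can thus be financed only by arrivals, whose prices obey the following charging bound.

\begin{observation}
\label{obs:charge}
If $k\ge1$ present players have terminal $x$, then a newcomer at $x$ pays at most $\Phi/(2k)$.
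\end{observation}

\begin{proof}
For the newcomer, the prices of their $k$ paths sum to at most $\sum_e\ell_e\,n_e/(n_e+1)$, and $m/(m+1)\le H_m/2$ for all integers $m\ge0$.
\end{proof}

This observation dictates our design. It is tight only if the players of $x$ make up the whole network and use disjoint paths of equal length. Even then, an arrival multiplies $\Phi$ by at most $1+1/(2k)$, so $n$ arrivals at one vertex yield a factor of only $O(\sqrt n)$. We therefore use five vertices in rotation. Players are spread over disjoint paths at the vertex that receives newcomers, and are packed together at the other ones.

\subsection{Weak runs and scripts}

The \emph{last edge} of a path is the one incident to $r$. A best response is \emph{isolated} if no other best response of the same player has the same last edge. A \emph{weak run} is defined like a run, except that each step has to choose an isolated best response, and a move has to change the path but need not lower its price.

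A \emph{script} with $g$ guests and cap $W$ extends a weak run by $g$ special players, the guests, and by a common \emph{budget}. The other players are called \emph{residents}. Initially all guests are absent and the budget is $W$. A present guest counts towards the loads. There are two additional kinds of steps.
\begin{itemize}
\item \emph{Entry}: an absent guest appears at any vertex $v\ne r$ and takes an isolated best response from $v$. Its price is subtracted from the budget, which must stay non-negative.
\item \emph{Exit}: a guest whose path is currently a best response disappears. Its current price is added to the budget, which is then truncated to at most $W$.
\end{itemize}
Our script has $g=2h$ guests, where $h=500$, and cap $W=6000$. We make no attempt to optimize constants.

\subsection{The graph}

For $t=5j+i$ with $j\ge 0$ and $0\le i\le4$, let $N_t=16\cdot(5+i)\cdot2^j$. Then $N_{t+1}\le\frac65N_t$ and $N_{t+5}=2N_t$. Fix a large integer $\tau$, and let $N=N_\tau$, $K=N/2$ and $\delta=1/H_K$.

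A \emph{lane} is a path of length $16$ whose inner vertices have degree two. The graph $G$ consists of the following parts.
\begin{itemize}
\item Five \emph{sites} $x_0,\dots,x_4$, indexed modulo $5$. Each is joined to $r$ by $N$ lanes.
\item The \emph{trunk}, a path $v_K,v_{K-1},\dots,v_0=r$ with edges of length $\delta$.
\item A vertex $z$, joined to $v_K$ by the \emph{top edge} of length $2$, and to each $v_j$ with $j\ge1$ by a lane~$L_j$.
\end{itemize}
The \emph{lower end} of a lane is $r$ or $v_j$, respectively. Lanes are subdivided in advance at the finitely many points where guests will enter. Every vertex is within distance $D=33$ of $r$. The \emph{direct path} from a point of a lane goes to the lower end and then, in the case of $L_j$, down the trunk.

\subsection{Operations and their schedule}

To \emph{prime} a lane to depth $y\in(0,16]$, we let $h$ guests enter it at distances $y/h,2y/h,\dots,y$ from its lower end, in this order, and take their direct paths. To \emph{release} the lane, we let them exit in the reverse order. We use three operations.
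\begin{itemize}
\item $\Admit$ applies to a site whose lanes carry at most one resident each. Prime an empty lane so that its price for a newcomer is $8$. A new resident arrives at the site and takes this lane. Release the lane.
\item $\Shift$ applies to a resident of a site and to another lane of that site that carries at most $15$ residents. Prime her lane and the other lane so that both have price $1/2$ for her. She moves to the other lane. Release both lanes.
\item $\Extend(j)$ is executed for $j=1,\dots,K$ in this order. Prime $L_j$ to depth $16$. A new resident arrives at $z$ and takes the direct path along $L_j$. Release the lane.
\end{itemize}

A site is \emph{spread} if each of its non-empty lanes carries one resident, and \emph{packed} if each carries $16$. To \emph{pack} a spread site, we split its residents into groups of $16$ and shift the members of each group to the lane of one of them. To \emph{unpack} a site, we perform such shifts in reverse.

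The script begins by admitting $N_t$ residents at $x_t$ for $t=0,\dots,4$ and packing $x_0,\dots,x_3$. Phases $t=5,\dots,\tau+1$ follow. At the start of phase $t$, site $x_s$ has $N_s$ residents for $t-5\le s\le t-1$; site $x_{t-1}$ is spread and the others are packed. The phase has two lists of operations.
\begin{itemize}
\item The \emph{earning} operations pack $x_{t-1}$.
\item For $t\le\tau$, the \emph{spending} operations unpack the $N_t/2$ residents of $x_t=x_{t-5}$ and then admit $N_t/2$ further residents there. For $t=\tau+1$, they are $\Extend(1),\dots,\Extend(K)$.
\end{itemize}
The two lists concern parts of $G$ that meet only at $r$. We choose how to interleave them in Lemma~\ref{lem:script}. After the last phase, the $K$ residents of $z$ move, one by one, to the path $Q^*$ formed by the top edge and the whole trunk.

\section{Analysis}

No guest is present between operations. We define the \emph{expense} of an operation as the total price of its entries minus the total price of its exits.

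\subsection{Outline of the analysis}

We first check that all players in an operation choose isolated best responses, and we compute its expense. Next, we show that packing one site pays for spreading and enlarging the next one, so the budget never runs out. We then remove the guests and the ties, which turns the script into a run. Finally, we show that $Q^*$ survives all further moves, and that no run can do asymptotically worse.

\subsection{Expense of a single operation}

\begin{lemma}
\label{lem:operation}
In each operation, the required depths exist, every chosen path is an isolated best response, and every guest exits from a best response. The entries cost at most $1000$ in total. The expense is $8$ for $\Admit$, between $0$ and $17$ for $\Extend(j)$, and equal to the change of $\Phi$ for $\Shift$.
\end{lemma}

\begin{proof}
When the $i$-th guest of a lane enters or exits, guests $1,\dots,i-1$ of this lane are present. The $i$ pieces of the lane below her thus carry at least $0,1,\dots,i-1$ other players, and she pays for them at most
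\begin{equation}
\label{eq:prime}
  (y/h)\cdot H_i\le 16\cdot H_{500}/500<1/4\enspace.
\end{equation}
Likewise, a resident pays less than $1/4$ for a lane primed to depth $16$.

Consider $\Admit$ and $\Shift$. For the acting resident, the price of a primed lane is continuous in $y$. As $y\to0$, it tends to $16$ in $\Admit$ and to at least $1$ in $\Shift$. Hence the required depths exist. Her available paths are the lanes of her site, and they have distinct last edges. An unprimed lane has price at least $8$ in $\Admit$, and at least $16/17$ in $\Shift$. So she takes an isolated best response.

A guest who avoids her direct path must traverse another lane of the same site. If that lane is unprimed, it costs her at least $16/17$. Otherwise, it is the second lane of a $\Shift$. Its loads never exceed by more than one the numbers of other users that the acting resident sees when she moves. It therefore costs the guest at least half of $1/2$. By~\eqref{eq:prime}, the direct path is the guest's unique best response, both at entry and at exit.

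Now consider $\Extend(j)$. For $i\le j$, the trunk edge $(v_i,v_{i-1})$ already carries $j-i$ residents, so the trunk from $v_j$ to $r$ has price at most $\delta H_j\le1$. All direct paths in this operation thus have price below $5/4$. As $L_j$ and the trunk form a tree, any other path contains the unused top edge, of price $2$, or another lane, of price at least $8$. Again, the direct paths are unique best responses.

The entries cost at most $\max\{2h\cdot\frac14,\,h\cdot\frac54\}\le1000$. Entries and exits change $\Phi$ by their prices, and the move in $\Shift$ leaves $\Phi$ unchanged. Hence the expense equals the change of $\Phi$ over the operation minus the price paid by the arriving resident, if there is one. This is $16-8$ for $\Admit$. For $\Extend(j)$, it is $16+\delta H_j$ minus a price below $5/4$.
\end{proof}

\subsection{Expense of the schedule}

\begin{lemma}
\label{lem:script}
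The operations of each phase can be interleaved so that we obtain a valid script with $O(N)$ steps. At some moment its residents use edges of total length at least $16N$. At the end, all $K$ residents of $z$ use $Q^*$.
\end{lemma}

\begin{proof}
Within an operation, all entries precede all exits. By Lemma~\ref{lem:operation}, an operation of expense $\xi$ is therefore feasible from any budget $B\ge1000$, and it leaves the budget $\min\{W,B-\xi\}$. We keep the budget at least $1000$ between operations.

Every packing shift has negative expense, and every unpacking shift has expense between $0$ and $16$. Packing a group changes its potential from $16\cdot16$ to $16\cdot H_{16}$. Thus, packing a site earns $\kappa=16-H_{16}\ge12$ per resident, and unpacking costs the same. The $560$ initial admissions cost $4480\le W-1000$.

In phase $t\le\tau$, the total expense of the spending operations is
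\[
  \kappa\cdot\frac{N_t}2+8\cdot\frac{N_t}2\;\le\;\frac56\cdot\kappa\cdot N_t\;\le\;\kappa\cdot N_{t-1}\enspace.
\]
In phase $\tau+1$, it is at most $17K\le\kappa N_\tau$. In both cases it is covered by the earnings of the phase.

Before a spending operation of expense $\xi\le17$, we execute earning operations for as long as the budget is below $1000+\xi$. Each of them earns less than $16$, so no truncation occurs. We cannot get stuck: once all earning operations are done, the budget is at least $1000$ plus the expense of all remaining spending operations. After the last spending operation, we execute the remaining earning ones.

Phase $t$ has $O(N_t)$ operations of $O(1)$ steps each, which gives $O(N)$ steps overall. After phase $\tau$, site $x_\tau$ is spread over $N$ lanes.

It remains to check the final moves. Throughout them, the edge $(v_i,v_{i-1})$ has load at least $K-i+1$. Hence $Q^*$ has price at most $2+\delta H_K=3$ for the moving resident. Any other path from $z$ contains a lane, of price at least $8$.
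\end{proof}

\subsection{From scripts to runs}

The next lemma removes the guests. We postpone its proof to Section~\ref{sec:simulation}.

\begin{lemma}
\label{lem:simulation}
Fix constants $g$, $W$ and $D$, and let $g'=11(g+1)$. Consider a script with $T\ge1$ steps, $g$ guests and cap $W$, on a graph $G$ whose vertices are within distance $D$ of $r$. There is a weak run with $O(T)$ steps on a graph $G'\supseteq G$, played by the residents and by $g'$ further players, called helpers, such that
\begin{enumerate}
\item the residents perform the same steps as in the script;
\item the terminal of each helper is within distance $O(1)$ of $r$;
\item each new edge with an endpoint in $V(G)\setminus\{r\}$ is longer than $(g'+1)\cdot D$ and is not incident to $r$.
\end{enumerate}
\end{lemma}

We break ties using further players, called \emph{ticks}, who arrive very close to the root.

\begin{lemma}
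\label{lem:ties}
A weak run with $T$ steps can be turned into a run in which every step chooses the unique best response, by subdividing edges incident to $r$ and inserting the arrivals of $T$ ticks. Each tick lies on such an edge, within distance $1/T$ of $r$. In every state, her unique best response is to follow this edge straight to $r$.
\end{lemma}

\begin{proof}
Let $n$ be the number of players including the ticks. Choose $\eta>0$ smaller than $1/T$, than $\min_e\ell_e/(n+1)$, and than every positive difference between the prices of two paths of the acting player in any step of the weak run. Choose positive $\varepsilon_1,\dots,\varepsilon_T$ with sum below $\eta$, such that $\varepsilon_t>n^2\sum_{s<t}\varepsilon_s$ for all $t$.

Let $Q_t$ be the path chosen in step $t$ and let $e_t$ be its last edge. Just before this step, a tick arrives on $e_t$ at distance $\varepsilon_t$ from $r$. In any state, going straight costs her at most $\varepsilon_t$, while going the other way costs at least $(\ell_{e_t}-\varepsilon_t)/n>\varepsilon_t$.

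For the player acting in step $t$, the ticks lower the price of each path by a discount that depends only on its original last edge. Tick $s$ contributes at most $\varepsilon_s$, so all discounts are below $\eta$. Hence a path that was more expensive than $Q_t$ remains so. The discount on $e_t$ is at least $\varepsilon_t/n^2$, because $\frac1m-\frac1{m+1}\ge1/n^2$ for $1\le m<n$. The discount on any other edge is at most $\sum_{s<t}\varepsilon_s$, which is smaller. As $Q_t$ was isolated, it is now the unique best response. In particular, every move is strictly improving.
\end{proof}

\subsection{The worst-case ratio}

\begin{theorem}
\label{thm:lower}
For every sufficiently large $n$, there is a run with $n$ players, in which every step chooses the unique best response, with the following properties. Some state of the run costs $\Omega(n)\cdot\OPT$. Its last state, and every state reachable from it by moves, costs $\Omega(n/\log n)\cdot\OPT$. In particular, some run ends in an equilibrium of cost $\Omega(n/\log n)\cdot\OPT$.
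\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:simulation} and~\ref{lem:ties} to the script of Lemma~\ref{lem:script}. We get a run with at most $C\cdot N_\tau$ players, for an absolute constant $C$. Take the largest $\tau$ with $C\cdot N_\tau\le n$, so that $N=\Theta(n)$. The missing players arrive at a new vertex attached only to $r$, by an edge of length $1$.

The residents have six terminals in total, each within distance $D$ of $r$. There are $O(1)$ helpers, each within distance $O(1)$ of $r$, and the distances of the ticks from $r$ sum to at most~$1$. Thus $\OPT=O(1)$, and the first property follows from Lemma~\ref{lem:script}.

Now let the players make arbitrary moves. Ticks and the added players never move. We show by induction that the residents of each site stay on lanes of that site, and that the residents of $z$ stay on $Q^*$.

As long as this holds, only helpers use the edges described in the third item of Lemma~\ref{lem:simulation}. Such an edge costs a resident more than $D$, so her best responses lie in $G$. For a resident of a site, they are therefore lanes of that site. For a resident of $z$, each path of $G$ other than $Q^*$ contains a lane $L_j$. Only helpers use this lane, so its price is at least $16/(g'+1)$. On the other hand, the price of $Q^*$ is at most $(2+K\delta)/K=2/K+1/H_K$, which is smaller for large $K$. So she does not move.

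Hence the trunk stays in use, and its length is $K/H_K=\Omega(n/\log n)$.
\end{proof}

\begin{theorem}
\label{thm:upper}
In a run with $n$ players, every state costs at most $n\cdot\OPT$, and every equilibrium costs $O(n/\log n)\cdot\OPT$.
\end{theorem}

\begin{proof}
An arrival at $x$ increases $\Phi$ by at most $\dist(x,r)\le\OPT$, and moves decrease it. So $\Phi\le n\cdot\OPT$ at all times, which gives the first claim.

Fix an equilibrium of the run. Let player $i$ have terminal $t_i$ and path $P_i$ of price $\pay_i$. For a used edge $e$, let $\gamma_e=\ell_e/(n_e(n_e+1))$. Player $i$ could walk to $t_j$ and follow $P_j$, and this walk contains a simple path to $r$. Therefore
\[
  \pay_i\le\dist(t_i,t_j)+\pay_j-\sum_{e\in P_j\setminus P_i}\gamma_e\enspace.
\]
This remains true if $i$ or $j$ is a dummy player at $r$ with the empty path. Adding the same inequality with $i$ and $j$ exchanged yields $\sum_{e\in P_i\triangle P_j}\gamma_e\le2\cdot\dist(t_i,t_j)$.

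Order the players, including the dummy, cyclically along a tour of the optimal tree. The distances between consecutive players sum to at most $2\cdot\OPT$. As the dummy uses no edge, each used edge lies in $P_i\triangle P_j$ for at least two consecutive pairs. Hence $\sum_e\gamma_e\le2\cdot\OPT$.

Let $k=\lceil n^{1/3}\rceil$. The used edges of load at most $k$ have total length at most $2k(k+1)\cdot\OPT$. The other used edges have total length at most $\Phi/H_k=O(n/\log n)\cdot\OPT$.
\end{proof}

\section{Replacing guests by helpers (proof of Lemma~\ref{lem:simulation})}
\label{sec:simulation}

We first split the common budget among the guests. The history of a guest consists of \emph{stays} $k=0,1,2,\dots$, separated by her entries and exits. For odd $k$, let $u_k$ be the vertex at which she entered. For even $k$, she is absent and we set $u_k=r$. At the moment when stay $k$ ends, let $\pi_k(v)$ be her least price of a path from $v$ to $r$, with $\pi_k(r)=0$.

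\begin{lemma}
\label{lem:private}
We can add to the script one guest, pendant edges of length at most $2D$ at $r$, and $O(T)$ entries and exits on these edges, so that for each guest there are numbers $a_k\in[0,W+3D]$ with
\begin{equation}
\label{eq:budget}
  a_{k+1}+\pi_k(u_{k+1})\le a_k+\pi_k(u_k)
\end{equation}
for all her consecutive stays $k$ and $k+1$. (The added steps do not involve the common budget.)
\end{lemma}

\begin{proof}
We give each guest a private account, from which she pays for her entries and to which her exits are credited. Let $a_k$ be its balance during stay $k$. Then~\eqref{eq:budget} holds, even if she declines a part of some credit.

One absent guest can transfer an amount $y\in(0,D]$ to another, using a new edge $(v,r)$ of length $2y$. The giver enters at $v$ and pays $2y$. The receiver enters there and pays $y$. The giver exits and gets $y$, and then the receiver exits and gets $2y$. The new edge lies on no other simple path to $r$.

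The added guest is a treasurer, who starts with $2D+W$. All other guests start with $2D$. Before each original entry, the treasurer transfers its price to the entering guest. After each original exit, the guest transfers its price to the treasurer, who declines anything above $2D+W$. All these prices are at most $D$. Apart from these exchanges, the treasurer holds $2D$ plus the common budget, and every other guest holds $2D$. So all balances remain in $[0,W+3D]$.
\end{proof}

From now on, $G$ includes the pendant edges. Let $A=(g'+1)(W+5D)$. Both sides of~\eqref{eq:budget} are at most $A$.

\paragraph{The gadget.}
Each of the $g+1$ guests gets a separate gadget with eleven helpers. One of them, the \emph{double}, plays the part of the guest. She has one route into $G$ for each stay, and the balance $a_k$ is a part of its length. All these routes exist from the start, so we have to keep her from choosing one out of turn. To this end, each route contains a long edge that she finds worthwhile only when another helper shares it.

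For every stay $k$, we add vertices $s_k,q_k,b_k$ and four edges.
\begin{center}
\begin{tabular}{l|cccc}
edge & \emph{gate} $(s_k,q_k)$ & \emph{ramp} $(q_k,u_k)$ & \emph{link} $(q_k,b_k)$ & \emph{bypass} $(b_k,r)$\\\hline
length & $100A$ & $40A+a_k$ & $24A$ & $60A$
\end{tabular}
\end{center}
The other ten helpers form two \emph{crews}, one serving the even stays and one serving the odd stays. A crew consists of helpers $o,c_1,c_2,c_3,d$. It has its own vertex $w$, with an edge $(w,r)$ of length $60A$.

Every helper has her own new terminal, whose incident edges are her \emph{spokes}. A spoke with \emph{offset} $\omega$ has length $(1000+\omega)A$. The table lists all spokes and their offsets. For crew members, $k$ ranges over the stays served by their crew.
\begin{center}
\begin{tabular}{l|cccc}
 & to $s_k$ & to $b_k$ & to $w$ & to $r$\\\hline
double & $0$ & -- & -- & --\\
$o$ & $0$ & -- & -- & $139$\\
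$c_j$ & -- & $0$ & $30-15j$ & $60/j$\\
$d$ & -- & -- & $0$ & $60$
\end{tabular}
\end{center}

If a path has price $(1000+\nu)A$ for a helper, we call $\nu$ its \emph{value}. In our weak run, a spoke is used only by its owner. A path through somebody else's spoke then has value at least $-15+985/2$, whereas all chosen paths will have value at most $139$. We may thus ignore such paths.

A crew member is \emph{at home} if she uses her spoke to $r$. Gate $k$ is \emph{open} if, in the crew serving it, $o$ uses the path through $s_k,q_k,b_k$ to $r$, and the other four members use $(w,r)$.

\begin{lemma}
\label{lem:gate}
Fix a crew, and assume that nobody outside it uses its edge $(w,r)$ or the edges of the stays it serves. Its members can arrive and settle at home. From there, they can open any gate $k$ they serve in eight moves, and they can return home in eight moves. All these steps choose isolated best responses, whatever the loads in $G$ are.
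\end{lemma}

\begin{proof}
For each crew member, the paths that avoid ramps have pairwise distinct last edges. It thus suffices to show that her chosen path is a cheapest one among them, and that it is strictly cheaper than every path with a ramp. The first ramp on such a path belongs to a stay served by the crew. It is unused, so it contributes at least $40$ to the value. The gate is opened as follows.

\begin{description}
\item[Stage 1 ($c_1,c_2,c_3$ move to bypass $k$, in this order).]
For $c_j$, this bypass has value $60/j$, the same as home. Other bypasses have value $60$, and the path through $w$ has value $90-15j>60/j$. A path with a ramp has value at least $24+40>60$.

\item[Stage 2 ($o$ moves to gate, link and bypass $k$).]
This path has value $100+24+60/4=139$, the same as home. A path ending with another bypass has value at least $140$, and so does a path with a ramp.

\item[Stage 3 ($d$ moves to $(w,r)$).]
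Both her paths have value $60$.

\item[Stage 4 ($c_3,c_2,c_1$ move to $(w,r)$, in this order).]
Helper $c_j$ shares bypass $k$ with $j$ others, so her current value is $60/(j+1)$. The edge $(w,r)$ has $4-j$ users, so her new value is $30-15j+60/(5-j)$. For $j=3,2,1$, both expressions equal $15,20,30$, respectively. Home has value $60/j$, other bypasses have value $60$, and a path with a ramp has value at least $40$.
\end{description}

In each of the eight moves, both the old and the new path are isolated best responses. A player's prices depend only on the paths of the others, so the moves can be undone in reverse order.

Finally, suppose that a member arrives while the present members are at home. For $c_j$, every path other than home has value at least $\min\{60,\,90-15j\}\ge60/j$, and at least $64$ if it has a ramp. For $o$, every other path has value at least $140$. For $d$, the other path has value $60$. So home is an isolated best response.
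\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
Apply Lemma~\ref{lem:private}, and let $G'$ be $G$ together with all gadgets. Every helper is within distance $O(A)=O(1)$ of $r$. The only new edges that meet the original graph outside $r$ are ramps $(q_k,u_k)$ with $u_k\ne r$, and their length is at least $40A>(g'+1)D$. This proves the second and third items.

Between the steps of the script, we maintain the following invariant for every guest. If she is in stay $k$, then gate $k$ is open and the other crew is at home. Her double uses gate $k$, ramp $k$, and then the guest's path in $G$, which is empty for even $k$. Consequently, the loads in $G$ are exactly those of the script.

A ramp is only ever used by the double of its gadget, so it costs any player at least $20A$. Each vertex of $G$ has a path to $r$ in $G$ of price at most $2D<20A$. Hence a best response that has reached $G$ stays in $G$. In particular, the steps of the residents remain isolated best responses.

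Consider the options of a double when each of her crews is at home or holds a gate open. A path starting with a gate that is not open has value at least $100$. An open gate followed by its link and bypass has value $50+12+30=92$. An open gate $k$ followed by its ramp and by a path of price $\pi$ in $G$ has value
\begin{equation}
\label{eq:double}
  90+(a_k+\pi)/A\enspace,
\end{equation}
which is at most $91$ for the least possible $\pi$. So if some gate is open, her best responses are exactly the paths minimizing~\eqref{eq:double}.

To establish the invariant, we let both crews arrive and open gate $0$. Then the double arrives and takes gate $0$ and ramp $0$, her unique best response.

When the guest passes from stay $k$ to stay $k+1$, we perform $17$ moves. First, the crew that is at home opens gate $k+1$. Lemma~\ref{lem:gate} applies, since the double is in a stay of the other parity. Second, the double moves to gate $k+1$, ramp $k+1$ and the guest's new path. By~\eqref{eq:budget} and~\eqref{eq:double}, this is a best response. Exactly one of $u_k$ and $u_{k+1}$ equals $r$, so best responses through different gates have different last edges. Among those through gate $k+1$, no other has the same last edge, because the guest's new path is empty or isolated. The chosen path is therefore isolated. Third, the crew of gate $k$ returns home, again by Lemma~\ref{lem:gate}.

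This restores the invariant. The whole weak run has $O(T)$ steps.
\end{proof}

\section{Conclusions}

When arrivals and best-response moves may alternate freely, a multicast game that starts empty can end in an equilibrium of cost $\Theta(n/\log n)\cdot\OPT$, and in none that is asymptotically worse. The polylogarithmic guarantee of~\cite{charikar} thus depends on keeping the two phases apart, even if nobody leaves.

Our runs keep many players waiting while they have a much better path available. It would be interesting to know how much fairness in the schedule restores a polylogarithmic bound, and whether the random-order bound of~\cite{charikar} is tight. Our graphs also have many vertices without players, so we obtain nothing for broadcast games without departures. Finally, the ratio for two-phase runs still lies between $\Omega(\log n)$ and $O(\log^3 n)$.

\begin{thebibliography}{99}

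\bibitem{anshelevich}
E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden.
The price of stability for network design with fair cost allocation.
\emph{SIAM Journal on Computing}, 38(4):1602--1623, 2008.

\bibitem{bbm}
M.-F.~Balcan, A.~Blum, and Y.~Mansour.
The price of uncertainty.
In \emph{Proc. 10th ACM Conf. on Electronic Commerce (EC)}, 2009.

\bibitem{bks}
M.~Bienkowski, A.~Kraska, and P.~Schmidt.
A match in time saves nine: Deterministic online matching with delays.
In \emph{Proc. 15th Workshop on Approximation and Online Algorithms (WAOA)}, pages 132--146, 2017. arXiv:1704.06980.

\bibitem{charikar}
M.~Charikar, H.~Karloff, C.~Mathieu, J.~Naor, and M.~Saks.
Online multicast with egalitarian cost sharing.
In \emph{Proc. 20th ACM Symp. on Parallelism in Algorithms and Architectures (SPAA)}, pages 70--76, 2008.

\bibitem{chawla}
S.~Chawla, J.~Naor, D.~Panigrahi, M.~Singh, and S.~W.~Umboh.
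Timing matters: Online dynamics in broadcast games.
In \emph{Proc. 14th Conf. on Web and Internet Economics (WINE)}, 2018.

\bibitem{chekuri}
C.~Chekuri, J.~Chuzhoy, L.~Lewin-Eytan, J.~Naor, and A.~Orda.
Non-cooperative multicast and facility location games.
\emph{IEEE Journal on Selected Areas in Communications}, 25(6):1193--1206, 2007.

\bibitem{fiat}
A.~Fiat, H.~Kaplan, M.~Levy, S.~Olonetsky, and R.~Shabo.
On the price of stability for designing undirected networks with fair cost allocations.
In \emph{Proc. 33rd Int. Colloq. on Automata, Languages and Programming (ICALP)}, 2006.

\bibitem{gholami}
I.~Gholami, I.~Hajiaghayi, M.~Hajiaghayi, and P.~Jabbarzade.
The tight competitive ratio of greedy for online Steiner forest.
arXiv:2610.40569, 2026.

\bibitem{iw}
M.~Imase and B.~M.~Waxman.
Dynamic Steiner tree problem.
\emph{SIAM Journal on Discrete Mathematics}, 4(3):369--384, 1991.

\bibitem{li}
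J.~Li.
An $O(\log n/\log\log n)$ upper bound on the price of stability for undirected Shapley network design games.
\emph{Information Processing Letters}, 109(15):876--878, 2009.

\bibitem{rerouting}
Random group rerouting in network-design games.
Preprint, arXiv:2612.09624, 2026.

\bibitem{rt}
E.~M.~Reingold and R.~E.~Tarjan.
On a greedy heuristic for complete matching.
\emph{SIAM Journal on Computing}, 10(4):676--681, 1981.

\bibitem{rosenthal}
R.~W.~Rosenthal.
A class of games possessing pure-strategy Nash equilibria.
\emph{International Journal of Game Theory}, 2:65--67, 1973.

\end{thebibliography}

\end{document}
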